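\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gb}{\bar g}

\title{The Baryon-Number Susceptibility and\\ an Exact Bound on the Vector Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The baryon-number susceptibility has long been used to argue that the vector interaction between quarks is weak above the chiral transition. This argument and its refinements rest on mean-field or low-order approximations. We replace it by an exact inequality for Nambu--Jona-Lasinio models with two or more flavors, any number $N_c$ of colors, the determinantal interaction and any positive measure for the gluon field. Under explicit sign conditions on the couplings, the quark-number and isospin susceptibilities obey
$1/\chi_q-1/\chi_I\ge 2\gb$, where $\gb=g_V+(G_S+2G_V)/N_c$ is the vector coupling including its exchange part. The coefficient is optimal, and the condition $|G_V|\le G_S/2$ cannot be relaxed. The bound follows from an inequality for the pressure, valid at all temperatures and densities, which adds the full vector energy to Cohen's inequality between baryonic and isospin matter. Published lattice data give $\gb\lesssim1.2\ {\rm GeV}^{-2}$ at $T=200$ MeV, which is less than the exchange term of the vacuum scalar coupling alone.
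\end{abstract}

\section{The scalar and vector couplings and the quark weight}

The fluctuations of conserved charges tell us how quarks interact near the chiral transition. A repulsion in the vector channel makes matter hard to compress, and so reduces the fluctuation of the baryon number. On this ground Kunihiro\cite{k91,k01} suggested that the rapid rise of the baryon-number susceptibility found on the lattice\cite{gott} signals a weakening of the vector interaction, and need not signal a proliferation of baryons and antibaryons.

His argument uses the ring approximation. For two flavors with an isoscalar coupling $g_V$, the quark-number susceptibility is then $\chi_q=\chi_0/(1+2g_V\chi_0)$, while the isospin susceptibility $\chi_I$ equals the one-loop value $\chi_0$. Thus
\begin{equation}
\frac1{\chi_q}-\frac1{\chi_I}=2g_V\qquad\mbox{(ring approximation)}.
\label{rpa}
\end{equation}
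Isovector couplings were included in \cite{sfr}, and Ferroni and Koch\cite{fk} used mean-field relations of this kind to estimate the couplings from lattice data. Steinheimer and Schramm\cite{ss} concluded that a mean-field repulsion must nearly vanish above the transition. Restrepo et al.\cite{restrepo} found in optimized perturbation theory that the scalar coupling generates a further repulsion of order $1/N_c$, and suggested that it too must disappear at high temperature.

These approximations omit mesonic fluctuations, which also mix the flavors and which are not small near the transition. Unless their sign is known, a sizable vector coupling could be hidden by a cancellation. We shall prove that no such cancellation occurs in a class of models which contains the standard ones. In this section we write the partition function in a form with a positive weight. The bound is derived in the next section.

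We work on a Euclidean torus of four-volume $\Omega=V/T$, with Hermitian Dirac matrices. There are $N_f\ge2$ flavors, with masses $m_f>0$ and $m_u=m_d$. The interaction consists of the usual $U(N_f)\times U(N_f)$-symmetric four-quark terms\cite{klimt} and the Kobayashi--Maskawa--'t~Hooft determinant:
\begin{align}
{\cal L}_4={}&G_S\sum_a\big[(\bar q\lambda^aq)^2+(\bar qi\gamma_5\lambda^aq)^2\big]
-G_V\sum_a\big[(\bar q\gamma_\mu\lambda^aq)^2+(\bar q\gamma_\mu\gamma_5\lambda^aq)^2\big]\nonumber\\
&-g_V(\bar q\gamma_\mu q)^2-g_A(\bar q\gamma_\mu\gamma_5q)^2,\label{L4}\\
{\cal L}_D={}&G_D\sum_\pm\det_{fg}\big[-\bar q_f(1\pm\gamma_5)q_g\big].
\end{align}
Here $a=0,\dots,N_f^2-1$ and ${\rm tr}\,\lambda^a\lambda^b=2\delta^{ab}$. For real chemical potentials $\mu=(\mu_u,\mu_d,\dots)$ the partition function is
\begin{equation}
Z(\mu)=\int dP(A)\int d\bar q\,dq\,
\exp\int d^4x\Big\{{\cal L}_4+{\cal L}_D
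-\sum_f\bar q_f\big[\gamma_\nu(\partial_\nu+iA_\nu)+m_f-\mu_f\gamma_4\big]q_f\Big\}.
\label{Z}
\end{equation}
The gluon measure $dP$ is any positive, $\mu$-independent measure for which the integral converges. The choice $A=0$ gives the Nambu--Jona-Lasinio (NJL) model. A constant $A_4$ weighted with a real Polyakov-loop potential gives the PNJL model\cite{fuku}. Space-time dependent gluon fields are allowed as well.

As the regularization, we restrict each $q_f$ to ${\cal M}\otimes\mathbb C^4$, where ${\cal M}$ is a space of smooth color-vector functions, antiperiodic in time, of a fixed finite dimension. It may be defined by a momentum cutoff, or gauge covariantly by the lowest modes of the covariant Laplacian. What matters is that the cutoff does not depend on $\mu$ or act on the Dirac and flavor indices. No constant in our inequalities depends on ${\cal M}$ or $V$. They therefore survive the removal of the frequency cutoff, the thermodynamic limit, and any other limit in which their two sides converge.

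The couplings may depend on $T$, but not on $\mu$. We assume
\begin{equation}
|G_V|\le\frac{G_S}2,\qquad g_A\le\frac{G_S-2G_V}{N_c},\qquad G_D\ge0,\qquad
\gb\equiv g_V+\frac{G_S+2G_V}{N_c}>0.
\label{cond}
\end{equation}
The sign of $G_D$ is the physical one. The standard three-flavor model\cite{rkh}, which has $g_A=0$, satisfies (\ref{cond}) with any $g_V\ge0$ and with any $G_V$ from zero up to the one-gluon-exchange value $G_S/2$. The two-flavor interaction $G[(\bar qq)^2+(\bar qi\gamma_5\vec\tau q)^2]-g_V(\bar q\gamma_\mu q)^2$ is the case $G_S=G/2$, $G_D=G$, $G_V=g_A=0$, and has $\gb=g_V+G/(2N_c)$.

With the usual $\sigma$ and $\vec\pi$ auxiliary fields, the quark determinant is in general complex once vector or gluon fields are present. We use flavor-blind auxiliary fields instead, combining three known ideas. These are the Fierz-transformed formulation of the NJL model, used in $2+1$ dimensions in \cite{gkn}; the origin of ${\cal L}_D$ in an average over instanton orientations\cite{thooft}; and the positivity of vector-like determinants\cite{vw}. The construction has four steps.

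\medskip
(1) Let $t^c$, $c=0,\dots,N_c^2-1$, be Hermitian color matrices with ${\rm tr}\,t^ct^{c'}=\delta^{cc'}$ and $t^0=1/\sqrt{N_c}$. The completeness relations are $\sum_a\lambda^a_{fg}\lambda^a_{hk}=2\delta_{fk}\delta_{gh}$ and $\delta_{ij}\delta_{kl}=\sum_ct^c_{il}t^c_{kj}$. In Dirac space,
\begin{align*}
\delta_{ab}\delta_{cd}-(\gamma_5)_{ab}(\gamma_5)_{cd}
&=\tfrac12\big[(\gamma_\mu)_{ad}(\gamma_\mu)_{cb}-(\gamma_\mu\gamma_5)_{ad}(\gamma_\mu\gamma_5)_{cb}\big],\\
(\gamma_\mu)_{ab}(\gamma_\mu)_{cd}+(\gamma_\mu\gamma_5)_{ab}(\gamma_\mu\gamma_5)_{cd}
&=-\big[(\gamma_\mu)_{ad}(\gamma_\mu)_{cb}+(\gamma_\mu\gamma_5)_{ad}(\gamma_\mu\gamma_5)_{cb}\big].
\end{align*}
Including the sign from reordering the Grassmann fields, we obtain the identity
\begin{equation}
{\cal L}_4=-\gb(\bar q\gamma_\mu q)^2+\gb_A(\bar q\gamma_\mu\gamma_5q)^2
-\kappa_V\sum_{c\ge1}(\bar q\gamma_\mu t^cq)^2+\kappa_A\sum_{c\ge1}(\bar q\gamma_\mu\gamma_5t^cq)^2,
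\label{fierz}
\end{equation}
where $\kappa_V=G_S+2G_V$, $\kappa_A=G_S-2G_V$ and $\gb_A=\kappa_A/N_c-g_A$. Every bilinear is now a flavor singlet. By (\ref{cond}), none of $\gb,\gb_A,\kappa_V,\kappa_A$ is negative.

\medskip
(2) We may therefore linearize (\ref{fierz}) with real Gaussian fields. The Dirac operator, common to all flavors, becomes the projection on ${\cal M}\otimes\mathbb C^4$ of
\[
{\cal D}=\gamma_\mu(\partial_\mu+iA_\mu+i\omega_\mu+iv^c_\mu t^c)+\gamma_\mu\gamma_5\,b^c_\mu t^c .
\]
Here $v^c$ has $c\ge1$, while $b^c$ includes $c=0$. This operator satisfies
\begin{equation}
{\cal D}^\dagger=-{\cal D}=\gamma_5{\cal D}\gamma_5 .
\label{herm}
\end{equation}
The Gaussian integrals are finite dimensional, since it suffices to expand the auxiliary fields in the constant function and the real and imaginary parts of products of two mode functions. The weight of $\omega_\mu$ is $\exp(-\int d^4x\,\omega_\mu^2/4\gb)$. In particular, the constant mode $z$ of $\omega_4$ is an independent variable with weight $\exp(-\Omega z^2/4\gb)$.

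\medskip
(3) Let $\xi$ be a complex Gaussian vector in Dirac and color space, with $\gamma_5\xi=\pm\xi$ and $\langle\xi\xi^\dagger\rangle_\pm=1\pm\gamma_5$. Then
\[
\det_{fg}\big[-\bar q_f(1\pm\gamma_5)q_g\big]
=\Big\langle\prod_f\big[-(\bar q_f\xi)(\xi^\dagger q_f)\big]\Big\rangle_\pm .
\]
Indeed, Wick's theorem gives a sum over permutations of the flavors, and reordering the $q_f$ supplies the sign of each permutation.

We expand $\exp\int{\cal L}_D$, which is a terminating series. Its $n$-th term is an integral over $n$ positions $x_j$, chiralities and vectors $\xi_j$, with the non-negative coefficient $G_D^n/n!$. Let $\psi_f$ be the vector of mode coefficients of $q_f$, and $\eta_j$ that of $\xi_j\delta(x-x_j)$. Each vertex gives each flavor the factor $-\bar\psi_f\eta_j\eta_j^\dagger\psi_f$.

The Grassmann integral now factorizes over the flavors. The factor of flavor $f$ is the coefficient of $h_1\cdots h_n$ in
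$\det({\cal D}+m_f-\mu_f\gamma_4+\sum_jh_j\eta_j\eta_j^\dagger)$.
This determinant is affine in each $h_j$, so the coefficient equals
\begin{equation}
w_f(\mu_f)=\lim_{h\to+\infty}h^{-n}\det({\cal D}+m_f-\mu_f\gamma_4+hB),\qquad
B=\sum_{j=1}^n\eta_j\eta_j^\dagger .
\label{w}
\end{equation}
We have thus obtained the exact representation
\begin{equation}
Z(\mu)=\int d\sigma\prod_fw_f(\mu_f),
\label{rep}
\end{equation}
where $d\sigma$ is a positive, $\mu$-independent measure on the gluon fields, the Gaussian fields and the vertices. We write $w\equiv w_u=w_d$.

\medskip
(4) The factors have the following properties:
\begin{itemize}
\item[(a)] $w_f(\mu_f)^*=w_f(-\mu_f)$;
\item[(b)] $w_f(0)\ge0$ for each flavor separately;
\item[(c)] $w_f$ depends on $z$ and $\mu_f$ only as a polynomial in $iz-\mu_f$.
\end{itemize}
The matrix $B$ is non-negative, and it commutes with $\gamma_5$ because each $\eta_j$ has a definite chirality. By (\ref{herm}), the matrix $M(\mu_f)$ in (\ref{w}) then obeys $M(\mu_f)^\dagger=\gamma_5M(-\mu_f)\gamma_5$. This gives (a) and shows that $\det M(0)$ is real. This determinant cannot vanish for $m_f>0$, since the Hermitian part $m_f+hB$ of $M(0)$ is positive definite. It is positive for large $m_f$, and hence for all $m_f>0$, which gives (b). Property (c) is read off from (\ref{w}).

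\section{Suppression of the baryon-number susceptibility and the bound on the vector coupling}

The preceding section shows that the vector field acts as a fluctuating imaginary chemical potential in a theory with a positive weight. We now use this fact to compare the responses to baryon number and to isospin.

The pressure and the susceptibility matrix are
\[
p(\mu)=\frac1\Omega\ln|Z(\mu)|,\qquad
\chi_{fg}=\frac{\partial^2p}{\partial\mu_f\partial\mu_g}.
\]
The modulus is redundant when $Z$ is the trace of a statistical operator. The function $p$ is symmetric under $\mu_u\leftrightarrow\mu_d$, and by (a) it is even in $\mu$. We denote the pressure of isospin matter by
\[
p_I(\nu)=p(\nu,-\nu,0,\dots,0).
\]
With the flavor vectors $e_\pm=(1,\pm1,0,\dots,0)^T$ we define
\[
\chi_I=e_-^T\chi e_-,\qquad \chi_q=4\,\big(e_+^T\chi^{-1}e_+\big)^{-1}.
\]
For two flavors $\chi_q=2(\chi_{uu}+\chi_{ud})$, which is the quantity called $\chi_B$ in \cite{k01}. For three flavors it is the quark-number susceptibility at fixed strangeness. In terms of the conventionally normalized charges $B,Q,S$, one has at $\mu=0$
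\begin{equation}
\begin{split}
\chi_q&=2(\chi_{uu}+\chi_{ud})-\frac{4\chi_{us}^2}{\chi_{ss}}
=9\Big(\chi_{BB}-\frac{\chi_{BS}^2}{\chi_{SS}}\Big),\\
\chi_I&=2(\chi_{uu}-\chi_{ud})=4\chi_{QQ}-\chi_{BB}-2\chi_{BS}-\chi_{SS}.
\end{split}
\label{BQS}
\end{equation}

Our result is the following.

\medskip
{\em Assume (\ref{cond}). For every $T$, $V$, $N_c$ and cutoff, and for all real $a,\nu,\nu'$,
\begin{equation}
p(a+\nu,\,a+\nu',\,a,\dots,a)\ \le\ \frac{a^2}{4\gb}+\frac12\big[p_I(\nu)+p_I(\nu')\big].
\label{main1}
\end{equation}
At $\mu=0$, and more generally at $\mu=\nu_0e_-$ for any real $\nu_0$,
\begin{equation}
\frac1{\chi_q}-\frac1{\chi_I}=(\chi^{-1})_{ud}\ \ge\ 2\gb=2g_V+\frac{2(G_S+2G_V)}{N_c},
\label{main2}
\end{equation}
provided that the matrix $\chi$ is positive definite there.}

\medskip
The proviso is thermodynamic stability. It holds in QCD, and hence in any model which reproduces the susceptibilities of QCD.

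To prove (\ref{main1}), put $\mu_f=a+\nu_f$ with $(\nu_f)=(\nu,\nu',0,\dots,0)$. By (c), the integrand of (\ref{rep}) depends on $i(z+ia)-\nu_f$. With all other variables fixed it is a polynomial times a Gaussian in $z$, so we may shift the contour, $z\to z-ia$. This removes $a$ from the quark factors, and gives
\begin{equation}
Z(\mu)=e^{\Omega a^2/4\gb}\int d\sigma\;e^{i\Omega az/2\gb}\,w(\nu)\,w(\nu')\,W,\qquad
W=\prod_{f\ne u,d}w_f(0).
\label{shift}
\end{equation}
Here $W\ge0$ by (b). On the other hand, (a) gives
\[
Z(\nu,-\nu,0,\dots,0)=\int d\sigma\,|w(\nu)|^2\,W .
\]
This is strictly positive, because in the term $n=0$ we have $W>0$ and $w(\nu)$ is a non-zero polynomial in $z$. The Schwarz inequality for the measure $W d\sigma$, applied to (\ref{shift}), yields
\[
|Z(\mu)|\le e^{\Omega a^2/4\gb}\,
\big[Z(\nu,-\nu,0,\dots,0)\,Z(\nu',-\nu',0,\dots,0)\big]^{1/2},
\]
which is (\ref{main1}).

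To prove (\ref{main2}), put $\nu=\nu_0+b$ and $\nu'=-\nu_0+b$. The argument of $p$ is then $\nu_0e_-+\delta$, where $\delta=a(1,\dots,1)^T+b\,e_+$. Since $p_I$ is even, the two sides of (\ref{main1}) are equal at $a=b=0$. Their difference has a minimum there, so its Hessian is non-negative:
\begin{equation}
\delta^T\chi\,\delta\le\frac{a^2}{2\gb}+\chi_Ib^2 .
\label{quad}
\end{equation}
For a positive definite $\chi$ it follows that
\[
\frac4{\chi_q}=e_+^T\chi^{-1}e_+\ \ge\ 2e_+^T\delta-\delta^T\chi\,\delta
\ \ge\ 4a+4b-\frac{a^2}{2\gb}-\chi_Ib^2 .
\]
The choice $a=4\gb$, $b=2/\chi_I$ makes the last expression $8\gb+4/\chi_I$, which proves the inequality in (\ref{main2}).

Finally, the point $\nu_0e_-$ is fixed by the exchange $u\leftrightarrow d$ combined with $\mu\to-\mu$. Hence $\chi$ commutes with the exchange, and $\chi e_-=\frac12\chi_Ie_-$. Therefore
$4(\chi^{-1})_{ud}=e_+^T\chi^{-1}e_+-e_-^T\chi^{-1}e_-=4/\chi_q-4/\chi_I$, and the proof is complete.

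The inequality (\ref{main1}) is a form of Gaussian domination\cite{fss}, and complex shifts are a familiar tool in statistical mechanics\cite{ms}. Its two extreme cases have known counterparts. The case $a=0$ has the form of Cohen's QCD inequality\cite{cohen}, and gives $\chi_q\le\chi_I$. The case $\nu=\nu'=0$ gives $\chi_q\le1/2\gb$, the analogue of the Kubo--Kishi bound for the Hubbard model\cite{kk}. Together these say that $1/\chi_q$ is at least the {\em larger} of $1/\chi_I$ and $2\gb$. Equation (\ref{main2}) says that it is at least their {\em sum}. This is what makes the bound useful above the transition, where $\chi_q$ and $\chi_I$ are nearly equal.

We close with the sharpness of the result and its consequences.

\medskip
(1) {\em The coefficient is optimal.} Take $A=0$, $G_D=0$, and a momentum cutoff symmetric under the reflection of each axis. Keep enough frequencies that the free susceptibilities $\chi_f^0$ are positive. Multiply ${\cal L}_4$ by a small number $\epsilon$.

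To first order, terms of the pressure which involve two flavors come from products of free one-point functions in (\ref{fierz}). The only non-zero one is the density $\rho_f^0=\langle\bar q_f\gamma_4q_f\rangle_0$. These terms are therefore $-2\epsilon\gb\sum_{f<g}\rho_f^0\rho_g^0$. At $\mu=0$ we get $\chi_{ud}=-2\epsilon\gb\chi_u^0\chi_d^0+O(\epsilon^2)$, and
\[
(\chi^{-1})_{ud}=2\epsilon\gb+O(\epsilon^2).
\]
Thus $2\gb$ cannot be replaced in (\ref{main2}) by any larger linear combination of the couplings in ${\cal L}_4$.

\medskip
(2) {\em The bound can fail for every ratio $|G_V|/G_S>1/2$.} For such a ratio $\kappa_V\kappa_A<0$. In the setting of (1), choose $g_V$ and $g_A$ so that $\gb=\gb_A=0$. Then ${\cal L}_4=\sum_r\kappa_r(\bar q\Gamma_rq)^2$, where $\Gamma_r$ runs over $i\gamma_\mu t^c$ and $\gamma_\mu\gamma_5t^c$ with $c\ge1$, and $\kappa_r=\kappa_V$ or $\kappa_A$ accordingly. All free one-point functions of these currents vanish. The leading term of $p$ which involves both $\mu_u$ and $\mu_d$ is
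\[
2\epsilon^2\sum_{r,r'}\kappa_r\kappa_{r'}\int d^4x\,\Pi_{rr'}(x;\mu_u)\,\Pi_{rr'}(x;\mu_d),
\]
where $\Pi_{rr'}$ is the free one-flavor correlator of two currents.

By (a), with the auxiliary fields regarded as sources, $\Pi'=\partial\Pi/\partial\mu$ is purely imaginary at $\mu=0$. By charge conjugation it vanishes unless one current is a vector and the other an axial vector. Hence
\[
(\chi^{-1})_{ud}=\frac{4\epsilon^2\kappa_V\kappa_A}{(\chi_u^0)^2}\,C+O(\epsilon^3),\qquad
C=\sum_{r\in V,\,r'\in A}\int d^4x\,|\Pi'_{rr'}(x)|^2 .
\]
The component with Dirac matrices $\gamma_1$ and $\gamma_2\gamma_5$ and equal color indices, at a momentum $k$ along the third axis, is a non-zero multiple of
\[
k_3\sum_p\frac{y}{(y^2+E_{\bf p}^2)(y^2+E_{{\bf p}+{\bf k}}^2)},\qquad
y=p_4+i\mu,\quad E_{\bf p}^2={\bf p}^2+m_u^2 .
\]
Both $p$ and $p+k$ are restricted by the cutoff, and we take $k_3\neq0$ such that the sum is not empty. At $\mu=0$ each summand has a negative $y$-derivative if $3p_4^2$ exceeds both $E_{\bf p}^2$ and $E_{{\bf p}+{\bf k}}^2$. For a three-momentum cutoff $\Lambda$, this holds for all terms when $3\pi^2T^2>\Lambda^2+m_u^2$.

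Then $C>0$, and $(\chi^{-1})_{ud}<0$ for small $\epsilon$. By continuity it remains negative when $g_V$ is raised slightly to make $\gb>0$. All conditions in (\ref{cond}) except the first now hold, and (\ref{main2}) is violated. The sign of the corrections to the ring approximation is therefore not automatic.

\medskip
(3) {\em The repulsion persists at every density.} For two flavors, (\ref{main1}) gives
\begin{equation}
p(\mu,\mu)\le\inf_a\Big[p_I(\mu-a)+\frac{a^2}{4\gb}\Big].
\end{equation}
The right-hand side is strictly smaller than $p_I(\mu)$ wherever the isospin density $p_I'(\mu)$ is non-zero. For the theories considered here, this strengthens the inequality $p\le p_I$ that is used to constrain dense matter\cite{cohen,dense}.

After the frequency cutoff is removed and $V\to\infty$, define the free-energy densities
$F(\rho)=\sup_\mu[\sum_f\mu_f\rho_f-p(\mu)]$ and $F_I(x)=\sup_\nu[\nu x-p_I(\nu)]$.
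We insert (\ref{main1}) and maximize over $a,\nu,\nu'$ separately. For any $N_f\ge2$ this gives
\begin{equation}
F(\rho)\ \ge\ \gb\Big(\sum_f\rho_f\Big)^2+\frac12\big[F_I(2\rho_u)+F_I(2\rho_d)\big].
\end{equation}
Symmetric baryonic matter thus lies above isospin matter with the same $|\rho_u|$ and $|\rho_d|$ by at least the whole Hartree--Fock vector energy. No assumption about its phase, such as the absence of pairing or of inhomogeneous order, is involved.

\medskip
(4) {\em Lattice data bound the coupling.} A model of our class which reproduces $\chi_q$ and $\chi_I$ at a temperature $T$ must have
$\gb\le\gb_{\max}\equiv\frac12(1/\chi_q-1/\chi_I)$ at that temperature. This holds whatever its cutoff, masses and gluon sector. Inserting published continuum results for $2+1$ flavors in (\ref{BQS}) gives
\begin{center}
\begin{tabular}{ccccc}
\hline
$T$ [MeV]&$\chi_q/T^2$&$\chi_I/T^2$&$\gb_{\max}$ [GeV$^{-2}$]&with errors [GeV$^{-2}$]\\
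\hline
155&0.848&1.365&9.3&11.6\\
175&1.308&1.589&2.2&3.2\\
200&1.540&1.654&0.56&1.2\\
240&1.709&1.762&0.15&0.57\\
\hline
\end{tabular}
\end{center}
The first two rows use Tables II and IV of \cite{hotqcd}. The last two use the isospin and flavor columns of Table 1 of \cite{wb}, where the isospin column tends to unity for an ideal gas and is our $\chi_I/2T^2$. In the last column every input is moved by its full quoted error in the unfavorable direction; it is not a confidence limit. At 200 MeV the Kubo--Kishi type bound alone would allow $\gb\simeq8\ {\rm GeV}^{-2}$.

The vacuum fit of \cite{rkh} has $G_S\simeq5.1\ {\rm GeV}^{-2}$. A local coupling of this size gives $\gb\simeq1.7\ {\rm GeV}^{-2}$ even with $g_V=G_V=0$, and exceeds the bound at 200 MeV. More generally, $g_V,G_V\ge0$ implies $G_S\le N_c\,\gb_{\max}$. Unless a direct vector attraction compensates for it, the scalar coupling must weaken together with the vector one. This establishes to all orders, within (\ref{cond}), the trends suggested in \cite{k01} and \cite{restrepo}.

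\medskip
(5) {\em The bound extends to finite momenta and to form factors.} Let $\mu_f(x)=\mu_f\phi(x)$, with $\phi$ real and of unit mean square. Include $\phi$ among the modes of $\omega_4$, and take its coefficient as $z$. Properties (a)--(c) and the proof are unchanged. With $\phi=\sqrt2\cos{\bf k}\cdot{\bf x}$ we obtain (\ref{main2}) for the static susceptibilities at every wave vector.

The table refers to an interaction which contains the conserved current. Suppose instead that ${\cal L}_4$ and ${\cal L}_D$ are built from $Rq$, where $R$ is a real function of momentum. Equation (\ref{herm}) and the properties of $B$ still hold, but the shift now corresponds to a source $a$ for $\tilde\rho=\langle\bar qR^2\gamma_4q\rangle$. With $\tilde\chi=\partial\tilde\rho/\partial a$, the inequality (\ref{quad}) at $\mu=0$ becomes
\[
2(\chi_{uu}+\chi_{ud})\,b^2+4\,\frac{\partial\tilde\rho}{\partial\mu_u}\,ab+\tilde\chi\,a^2
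\le\frac{a^2}{2\gb}+\chi_Ib^2 .
\]
For a stable system $\tilde\chi\ge0$, and the discriminant gives $2\gb\,(\partial\tilde\rho/\partial\mu_u)^2\le-\chi_{ud}$. This is the bound to use in place of the table when the hard thermal quarks are left out of the interaction.

\medskip
(6) The result concerns the couplings of the theories (\ref{Z}), and QCD enters through the data they are asked to reproduce. It makes no statement on the spectral function in the $\sigma$ channel, the other subject of \cite{k01}. Since (\ref{main2}) also holds at real isospin chemical potential, where lattice QCD has no sign problem, the same test can be applied to hot matter at high quark density.

\end{document}
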